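\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{How fast can a small hole swallow a randomly branched polymer?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal randomly branched polymer of $N$ monomers is drawn into a small hole, with a force $f$ acting on every branch that enters it. We prove that, for three-dimensional Rouse dynamics at finite temperature, the absorption time is of order $N/f^2$. This changes both exponents in the estimate $N^{5/4}/f$ of Grosberg, Nechaev, Tamm and Vasilyev. No other way of applying forces of size at most $f$ to the entering branches is faster by more than a constant factor. The earlier estimate survives as a lower bound when the total force, summed over all branches, is limited to $f$.
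\end{abstract}

\maketitle

A scaling argument is only as reliable as the assumption that closes it, so it pays to have a few models in which that assumption can be tested by proof. The capture of an ideal polymer by a small attractive hole is one of them. Grosberg, Nechaev, Tamm and Vasilyev \cite{GNTV}, building on \cite{KK}, took the speed of capture to be proportional to the pulling force $f$. For $N$ monomers they obtained $\tau_{\rm lin}\sim N^{3/2}/f$ for a linear chain and $\tau_{\rm br}\sim N^{5/4}/f$ for a randomly branched one. They supported the second law by simulations in which different branches were pulled in parallel.

The linear problem has since grown into the theory of tension propagation. Sakaue \cite{Sakaue} pointed out that proportionality to $f$ is not automatic, because the size of the moving domain depends on $f$. Later work refined the force balance, included pore friction and the initial conformation \cite{RG,Ikonen,SS,SIA}, and treated a chain folded into two arms \cite{folded}. Randomly branched polymers have been studied in free Rouse motion \cite{Cates,KCh} and in narrow channels, where the obstacle is excluded volume \cite{Gay,SRGB,SB}. To our knowledge, the law $N^{5/4}/f$ has been neither proved nor revised.

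To see why it should be revised, think of a bush dragged through a gap in a fence, with a new helper taking hold of each twig as soon as its base is through. Whoever holds the main stem has only to bring the bases of the side branches up to the gap. Most of the bush is moved by other hands, at the same time. A force balance that charges the whole polymer to a single force therefore overestimates the time.

In this letter we turn that picture into a proof that $\tau_{\rm br}$ is of order $N/f^2$, with thermal noise included and with no logarithmic factors lost.

\medskip

Our polymer is a Galton--Watson tree $\T$ conditioned to have $N$ vertices. The number of children has mean one and nonzero variance, and is at most $D$. We let $N$ run through the possible sizes. The bonds are harmonic, and we use units in which the spring constant, the monomer friction $\zeta$ and $k_BT$ equal one. The hole is the ball $|x|\le\rho$ in $\mathbb{R}^3$. At $t=0$ the root lies on its surface and the bond vectors are independent standard Gaussian vectors.

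The root is absorbed at once. An absorbed monomer is removed with its bonds, and each of its children becomes a \emph{leader}. A leader $u$ heads the subtree $\T_u$ made of $u$ and its descendants, whose positions $X_v$ obey
\be
dX=(\Delta_uX+F_u\one_u)\,dt+\sqrt2\,dB,\qquad F_u=-f\,X_u/|X_u| .
\label{model}
\ee
Here $(\Delta_uX)_v=\sum_w(X_w-X_v)$, summed over the neighbors of $v$ in $\T_u$, the symbol $\one_u$ is the indicator of $u$, and the $B_v$ are independent Brownian motions. A leader is absorbed as soon as $|X_u|\le\rho$. Other monomers do not feel the hole. This is how we read the parallel pulling rule of \cite{GNTV}, with inertia neglected as in the theory of that paper. The time of the last absorption is $\tau_{\rm br}$.

We start with a heuristic estimate, using the moving domain of \cite{GNTV,Sakaue}. With bond size $a$, the coil has radius $R\sim aN^{1/4}$ and its backbone has $N^{1/2}$ bonds. Tension $f$ extends a bond by $fa^2/k_BT$, so the domain that reaches from the hole to the resting part of the backbone is $\ell\sim k_BTR/fa^2$ bonds long. In a random tree it contains about $\ell^2$ monomers. Moving them over the distance $R$ takes a time $\zeta\ell^2R/f$ and consumes $\ell$ bonds of the backbone. Side branches are absorbed in parallel, so
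\be
\tau_{\rm br}\sim\frac{N^{1/2}}{\ell}\,\frac{\zeta\ell^2R}{f}\sim\frac{\zeta\,k_BT}{f^2}\,N .
\label{heur}
\ee
This has the scaling form $\tau_R\,\phi(fR/k_BT)$ of \cite{GNTV}, with Rouse time $\tau_R\sim N^{3/2}$, but $\phi(x)\sim x^{-2}$ replaces $x^{-1}$. At fixed $f$, the fold argument of \cite{GNTV} finds the same moving mass, $N^{1/2}$. It takes the time per fold to be the square of this mass, whereas mass times distance is only $N^{3/4}$.

The precise statement is the following.

\medskip\noindent
{\bf Theorem.} \emph{For every $\epsilon>0$ there are constants $c_\pm>0$, depending only on $\epsilon$ and on the branching law, such that for any fixed $f,\rho>0$ and all large $N$,
\be
c_-\,\frac{N}{f^2}\ \le\ \tau_{\rm br}\ \le\ c_+\,\frac{N}{f^2}
\label{main}
\ee
with probability at least $1-\epsilon$. The lower bound remains true for any non-anticipating forces on the leaders with $|F_u|\le f$. If $\sum_u|F_u|\le f$ at all times, then $\tau_{\rm br}\ge c_-N^{5/4}/f$ with probability at least $1-\epsilon$.}

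\medskip

The proof does not use \eq{heur}. We first describe the geometry of the tree and its free thermal motion. We then bound the displacement caused by pulling, which gives the lower bound. The upper bound comes from a quantity that decreases at a rate proportional to $f$.

Put $n=N^{1/4}$. The abbreviation w.h.p.\ means with probability tending to one. The symbol $\tO(x)$ means $O(x)$ times a fixed power of $\ln N$. Error terms may depend on $f,\rho,\epsilon$ but are uniform in monomers and times. Constants $c,C$ depend only on the branching law. We write $d(v,w)$ for chemical distance, $H$ for the height of the tree, $\Delta$ for its Laplacian, and $\E(y)=\sum_{\rm bonds}(y_v-y_w)^2$.

We use three known facts about critical trees. First, before conditioning \cite{Kolchin},
\be
P(|\T|=N)\ge cN^{-3/2},\qquad P(|\T|\ge x)\ge cx^{-1/2}\ \ (x\ge1),\qquad P(H\ge L)\le C/L .
\label{classical}
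\ee

Second, along the contour of the conditioned tree, the depth divided by $n^2$ converges in law, in the uniform topology, to a multiple of the Brownian excursion \cite{Aldous}. Likewise, each coordinate of the position divided by $n$ converges to a multiple of the head of the Brownian snake \cite{JM}. We can therefore fix $A=A(\epsilon)$ such that, for large $N$ and with probability at least $1-\epsilon/4$,
\be
H\le An^2,\qquad \max_v|X_v(0)|\le An,\qquad
\text{some $v$ of depth at least $n^2/A$ has $|\T_v|\ge N/A$}.
\label{event}
\ee
We work on this event and set $R=2An$.

Third, call a chain $u_0,\dots,u_k$ descending from the root a \emph{path}. Its \emph{side trees} are the $\T_w$ with $w$ off the path and the parent of $w$ on it. Before conditioning, the expected number of paths of length $k$ with a given property equals the probability of that property in the following construction \cite{LPP}. The vertices $u_0,\dots,u_{k-1}$ receive independent size-biased numbers of children, $u_k$ receives an ordinary number, and the side trees are independent unconditioned trees. By \eq{classical}, a property that fails with probability $O(N^{-3})$ in this construction holds w.h.p.\ for all paths of our polymer.

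\medskip

Let us now describe the geometry, using volume and resistance estimates of the kind developed for random walks on critical trees \cite{Kesten,BK}. Given a rooted tree and an integer $L\ge1$, mark the vertices of depth $L$ that have a descendant at depth $2L$. Let $M_L$ be their number, and let $V_L$ count the vertices of depth at most $2L$. Let $\chi_L$ equal one at the root, drop by $1/L$ across each bond lying between the root and a marked vertex, and stay constant across all other bonds. It vanishes from depth $2L$ on. Its Laplacian is positive only at marked vertices, where it equals $1/L$. Thus
\be
\sum(\Delta\chi_L)_+\le M_L/L,\qquad \E(\chi_L)\le M_L/L,\qquad \sum\chi_L\le V_L .
\label{cutoff}
\ee

Let $\nu_j$ be the generation sizes of an unconditioned tree. Then $\Lambda(x)=\ln\langle e^{x\nu_1}\rangle\le x+D^2x^2$, and
\[
\ln\Big\langle\exp\sum_{j\le2L}a_j\nu_j\Big\rangle=x_0,\qquad x_j=a_j+\Lambda(x_{j+1}),\qquad x_{2L+1}=0 .
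\]
If $a_j\ge0$ and $\sum a_j\le c/L$ with $8D^2c\le1$, induction gives $x_j\le2c/L$. Given $\nu_L$, the number $M_L$ is binomial with success probability at most $C/L$. Consequently
\be
\langle e^{cM_L}\rangle\le e^{C/L},\qquad \langle e^{cV_L/L^2}\rangle\le e^{C/L}.
\label{moments}
\ee
In particular, w.h.p., for all $u$ and $L\le N$,
\be
M_L(\T_u)\le\ln^2N,\qquad V_L(\T_u)\le L^2\ln^2N .
\label{local}
\ee

Next fix an integer $\ell$ of order $n$ and cut $u_1,u_2,\dots$ into \emph{blocks} of $\ell$ vertices. For a given block, sum $M_L$ and $V_L$ over the side trees attached to it or to the next block. There are at most $2D\ell$ such trees. Choose $L=j\ell$ with the least $j\ge1$ for which $M_{j\ell}\le j$, and put $\V=2\ell+V_L$. By \eq{moments}, each of the events $M_{j\ell}>j$ and $V_{j\ell}>j^3\ell^2$ has probability at most $Ce^{-cj}$. Hence
\[
P\big(\V>(2+j^3)\ell^2\big)\le Ce^{-cj},
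\]
and $\V/\ell^2$ has bounded moments of all orders. Blocks of equal parity are independent, and a path has at most $J=\lceil An^2/\ell\rceil$ blocks. The $2p$-th central moment of $\sum\V/\ell^2$ is therefore $O(J^p)$ for every $p$. Since $J$ is of order $n$, w.h.p.\ all paths satisfy
\be
\sum_{\rm blocks}\V\le CAn^2\ell,\qquad \max_{\rm blocks}\V=\tO(n^2).
\label{blocks}
\ee

For each block define a weight $\phi$. It equals one on the block and decreases by $1/\ell$ per step along the path beyond it, until it reaches zero or the path ends. On a side tree attached to $u_i$ it equals $\phi_{u_i}\chi_L$. For every $u$ in the block, \eq{cutoff} gives, on $\T_u$,
\be
\phi_u=1,\qquad \sum(\Delta_u\phi)_+\le\frac1\ell+\frac{M_L}{L}\le\frac2\ell,\qquad \sum\phi\le\V .
\label{phi}
\ee

We also need lower bounds on mass. Call $v$ \emph{$L$-heavy} if $\T_v$ has at least $c_0L^2$ vertices within distance $L$ of $v$. This is automatic when $c_0L^2\le1$. Otherwise, for $c_0$ small, \eq{classical} shows that a side tree has height at most $L/2$ and at least $c_0L^2$ vertices with probability at least $1/L$. Each path vertex carries a side tree with a fixed positive probability. So in a segment of $L$ path vertices, the side trees of the first half make the first vertex $L$-heavy with probability at least some $c_1>0$, independently for disjoint segments.

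This has two consequences, both valid w.h.p. By the Chernoff bound, on every path of length $k\ge n^2/A$,
\be
\#\{j\in\ell\mathbb{Z}\cap[k/2,k]:\ u_j\text{ is $\ell$-heavy}\}\ge c_1k/4\ell .
\label{heavy}
\ee
Also, every stretch of $L\ln^2N$ path vertices contains an $L$-heavy one. Apply this to the ancestors of $v$, or to the beginning of a longest path if $v$ has too few ancestors. For all $v$ and $L\le N^{0.4}$ we obtain
\be
\#\{w:\ d(v,w)\le3L\ln^2N\}\ge c_0L^2 .
\label{volume}
\ee

\medskip

We turn to thermal motion, on a tree with these properties. Let $G$ be the uncut, unforced polymer driven by the same noise:
\[
dG=\Delta G\,dt+\sqrt2\,dB,\qquad G(0)=X(0).
\]
Until further notice all times are at most $N^{1.1}$. Every Gaussian process below has increments of variance $O(|t-s|)$ for $|t-s|\le1$. By the Dudley and Borell inequalities \cite{AT} and a union bound, each is w.h.p.\ at most $O(\ln N)$ times one plus its standard deviation, simultaneously for all monomers and times. Variances refer to one Cartesian component.

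The bonds of $G$ stay in equilibrium, so $G_v-G_w$ has variance $d(v,w)$. Expansion in Rouse modes shows that an increment of $G_v$ over a time $t$ has variance
\[
2\int_0^t(e^{s\Delta})_{vv}\,ds\le2e\,[(t^{-1}-\Delta)^{-1}]_{vv}
=2e\sup_y\frac{y_v^2}{\E(y)+t^{-1}\sum y^2}.
\]
Average the inequality $y_v^2\le2y_w^2+2d(v,w)\E(y)$ over the ball in \eq{volume}, with $L=\lceil t^{1/3}\rceil$. The supremum is then $\tO(1+t^{1/3})$, and so
\be
|G_v(t)-G_w(t)|=\tO\big(d(v,w)^{1/2}\big),\qquad
|G_v(t)-G_v(s)|=\tO\big(1+|t-s|^{1/6}\big).
\label{free}
\ee
In particular $|G_v(t)-X_v(0)|=o(n)$.

The free polymer contains one bond that the leader $u$ has lost, namely $\xi_u=G_u-G_{{\rm parent}(u)}$. This bond is not small compared with $f$, but its time average is. With $y$ the indicator of $\T_u$, its autocovariance is $y^{\top}(-\Delta)e^{t\Delta}y$, which lies in $[0,1]$. Split $y=(y-\chi_L)+\chi_L$, where $\chi_L$ is the cutoff of $\T_u$ extended by zero. Use $\lambda e^{-\lambda t}\le\lambda$ for the first part and $\lambda e^{-\lambda t}\le1/t$ for the second. By \eq{cutoff} and \eq{local}, for $t\ge1$ and $L=\lceil t^{1/3}\rceil$ the autocovariance is at most
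\[
2M_L/L+2V_L/t=\tO(t^{-1/3}).
\]

Put $S=n^{0.1}$. The integral $\int_0^te^{-(t-s)/S}\xi_u(s)\,ds$ thus has variance $\tO(S^{5/3})$. If $u$ becomes a leader at time $s_u$, a linear combination of two such integrals gives
\be
I_u(t)=\int_{s_u}^te^{-(t-s)/S}\xi_u(s)\,ds=\tO(S^{5/6}).
\label{filter}
\ee
This holds for every value of $s_u$, however it depends on the noise. For large $N$ we also have $|G_v|+|I_u|\le R$.

\medskip

We can now isolate the displacement caused by pulling. Follow one path, let $u$ be its current leader, and define on $\T_u$
\[
Y=X-G-I_u\one_u .
\]
Initially $Y=0$. At an absorption $Y$ does not jump on the surviving subtree, because the old correction sits on the removed monomer and the new one starts from zero. Between absorptions the noise cancels, and $\dot I_u=\xi_u-I_u/S$ gives
\be
\dot Y=\Delta_uY+I_u\,\Delta_u\one_u+(F_u+I_u/S)\one_u .
\label{Y}
\ee

Let $z$ be a scalar field with $\dot z=\Delta_uz+\sigma\one_u$. Take a unit vector $\mathbf e$ and put $b=n^{1/2}$, $w=\mathbf e\cdot Y-z$ and $E_v=e^{w_v/b}$. We claim that
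\be
b\,\frac{d}{dt}\sum_{v\in\T_u}E_v\le E_u\big[\mathbf e\cdot F_u-\sigma+o(1)\big].
\label{key}
\ee
Indeed, after summation by parts a bond $vv'$ not touching $u$ contributes $-(w_v-w_{v'})(E_v-E_{v'})\le0$. A bond from $u$ to a child $v$ contributes
\[
E_u\,(\mathbf e\cdot I_u-x)(e^{x/b}-1),\qquad x=w_v-w_u .
\]
This is positive only when $x$ lies between $0$ and $\mathbf e\cdot I_u$, and is then at most $2E_u|I_u|^2/b$. The error in \eq{key} is therefore at most $|I_u|/S+2D|I_u|^2/b$, which tends to zero by \eq{filter}. Absorptions and upward jumps of $z$ only decrease $\sum E_v$.

\medskip

The lower bound follows by choosing $z$ to be a traveling barrier. Only $|F_u|\le f$ will be used, and we may assume $\tau_{\rm br}\le N^{1.1}$. Select a longest path by a rule that depends only on the tree. Along it, $X_{u_j}(0)$ is a Gaussian random walk. Three-dimensional Brownian motion does not return to the origin, so Donsker's theorem provides $\delta=\delta(\epsilon)>0$ such that, with probability at least $1-\epsilon/4$,
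\be
|X_{u_j}(0)|\ge\delta n\qquad\text{for }H/2\le j\le H .
\label{far}
\ee

Take $\ell=\lfloor\delta n/12f\rfloor$ and $\lambda=1/c_0\ell^3$. Let $g>0$ equal one at the root and solve $\Delta g=\lambda g$ elsewhere. Summing this equation over $\T_v$ gives
\[
J_v\equiv g_{{\rm parent}(v)}-g_v=\lambda\sum_{w\in\T_v}g_w .
\]
Thus $J$ decreases along paths, and $\Delta_ug=\lambda g-J_u\one_u$ on $\T_u$.

An $\ell$-heavy vertex has $J_v\ge g_v/2\ell$. Otherwise $g>g_v/2$ on its descendants within distance $\ell$, which gives $J_v\ge\lambda c_0\ell^2g_v/2=g_v/2\ell$, a contradiction. Let $v_1,v_2,\dots$ be the heavy vertices counted in \eq{heavy}, in order, and write $g_k=g_{v_k}$. They are at least $\ell$ bonds apart, so
\be
g_{k-1}\ge g_k+\ell J_{v_k}\ge\tfrac32\,g_k .
\label{decay}
\ee

Let $t_k$ be the absorption time of $v_k$, with $t_0=0$. Between $t_{k-1}$ and $t_k$ use
\[
z=\alpha(t)\,g,\qquad \alpha(t)=\max_{1\le i\le k}\frac{4f\ell}{g_i}\,e^{\lambda(t-t_{i-1})}.
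\]
This field jumps only upward, and its source is $\sigma=\alpha J_u\ge\alpha J_{v_k}\ge2f$. By \eq{key}, $\sum E_v\le N$ for every $\mathbf e$, so $|Y_v|\le z_v+b\ln N$.

When $v_k$ is absorbed, \eq{free} and \eq{far} give $|Y_{v_k}|\ge\delta n-o(n)$. Hence $\alpha(t_k)g_k\ge\delta n/2\ge6f\ell$. By \eq{decay}, some $i\le k$ then satisfies
\[
e^{\lambda(t_k-t_{i-1})}\ge\tfrac32\,g_i/g_k\ge(3/2)^{k-i+1}.
\]
Induction yields $\lambda t_k\ge k\ln(3/2)$. With the count \eq{heavy},
\be
\tau_{\rm br}\ge c_0\ell^3\,\ln(3/2)\,\frac{c_1n^2}{4A\ell}\ge\frac{c\,\delta^2}{A}\,\frac{N}{f^2}.
\label{lower}
\ee

\medskip

For the upper bound we return to the radial force \eq{model}, and first check that no monomer strays far. Put $z=0$ in \eq{key} and average over $\mathbf e$. With $Q(y)=\sinh(|y|/b)/(|y|/b)$ and $\mathcal{L}(x)=\coth x-1/x$, we get
\[
b\,\frac{d}{dt}\sum_vQ(Y_v)\le Q(Y_u)\Big[\mathcal{L}(|Y_u|/b)\,\frac{Y_u\cdot F_u}{|Y_u|}+o(1)\Big].
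\]
Recall that $|X_u-Y_u|\le R$. If $|Y_u|\ge2R$, the angle between $X_u$ and $Y_u$ is at most $30^\circ$, and the right side is negative. Otherwise it is at most $(f+1)e^{2R/b}$. Thus $\sum Q(Y_v)\le N+N^{1.1}(f+1)e^{2R/b}$. Since $R/b$ is a positive power of $N$, this forces $|Y_v|\le5R/2$, and so
\be
|X_v-G_v|\le3R,\qquad |X_v|\le4R .
\label{apriori}
\ee

The main difficulty is that near the hole the force follows the thermal jitter of the leader, and need not point along the stretched strand. We handle this by comparison with a second Gaussian polymer, tethered to the hole. Set
\[
K=\max(2f,\,2^{14}/f),\qquad \kappa=f/K,\qquad m=\lceil n^{0.6}\rceil,\qquad \mu=n^{-1.6},
\]
and, on $\T_u$, use the norm
\[
\|X\|=\sum_v(4D)^{-d(u,v)}|X_v| .
\]
For each $u$ let $Z$ be the stationary solution on $\T_u$ of
\[
dZ=(\Delta_uZ-\kappa Z_u\one_u-\mu Z)\,dt+\sqrt2\,dB,
\]
with an independently sampled initial value. The autocovariance of $Z_v$ lies between $0$ and $\sigma_v^2e^{-\mu t}$, where $\sigma_v^2=\kappa^{-1}+d(u,v)$ is the compliance of the tether and the bonds from $u$ to $v$ in series. In particular $|Z_v|=\tO(m^{1/2})$ for $d(u,v)\le2m$.

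Over an interval of length $\theta$ with integer ends, $\int|Z_v|\,dt$ is the supremum of the Gaussian variables $\int y(t)\cdot Z_v\,dt$ over $|y|\le1$. Its mean is at most $\sqrt3\,\sigma_v\theta$, and each of these variables has variance at most $2\theta\sigma_v^2/\mu$. By Borell's inequality, w.h.p.\ all these integrals are at most
\[
\sqrt3\,\sigma_v\theta+\sigma_v\sqrt{2\theta/\mu}\,\ln N\le2\sigma_v(\theta+\mu^{-1}\ln^2N).
\]
Since $\sum_v(4D)^{-d(u,v)}\sigma_v\le2\kappa^{-1/2}$, every interval of length $\theta$ satisfies
\be
\int\|Z\|\,dt\le4\kappa^{-1/2}\theta+\tO(1/\mu).
\label{Zavg}
\ee

Call a leader \emph{ready} when $\|X\|\le5K+1$. A ready leader is absorbed within unit time with probability at least some $p(f,\rho,D)>0$. To see this, restart the clock and the Brownian motions at a stopping time when it is ready. By Markov's inequality, with probability at least $1/2$,
\[
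\sum_{v\ne u}(4D)^{-d(u,v)}\sup_{t\le1}|B_v|\le C .
\]
The operator $\Delta_u$ has norm at most $(D+1)(4D+1)$ for $\|\cdot\|$. So, as long as $\sqrt2|B_u|\le5K+2$ and $t\le1$, Gronwall's lemma bounds the drift of $X_u$ by a constant $K'$ independent of $N$. Put $\vartheta=\min(1,\rho/2K')$. Independently, and with probability bounded below, $B_u$ obeys this restriction up to time $\vartheta$ and $|X_u(0)+\sqrt2B_u(\vartheta)|\le\rho/2$. The leader then reaches the hole by time $\vartheta$. Repeating the trial, we find that w.h.p.\ no leader is ready for a total time longer than $\ln^2N$.

\medskip

Now take $\ell=\lceil128R/f\rceil$ and consider one block of one path. Let $t_*$ be the time at which its first monomer becomes a leader, and let $G_*$ be the position of that monomer in the free polymer at time $t_*$. We follow the block until it is absorbed, but for a time of at most $n^{3.1}$. For the current leader $u$ put
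\[
W=X-G+G_*,\qquad U=X-Z .
\]
Then $|W_v|\le4R$ by \eq{apriori}. By \eq{free} and the bound on $Z$,
\be
|W_v-U_v|\le n^{0.52}\qquad\text{for }d(u,v)\le2m .
\label{match}
\ee
Both fields are free of noise. We have $\dot W=\Delta_uW$ away from $u$, and
\[
\dot U=\Delta_uU+(F_u+\kappa Z_u)\one_u+\mu Z .
\]

Introduce the convex function
\[
h(x)=|x|-K\ln(1+|x|/K),\qquad \nabla h(x)=\frac{x}{K+|x|}.
\]
It is 1-Lipschitz, with $0\le h(x)\le|x|$. Replacing $x\cdot y$ by $|x||y|$ shows that
\be
[\nabla h(x)-\nabla h(y)]\cdot(x-y)\ge\frac{K(|x|-|y|)^2}{(K+|x|)(K+|y|)} .
\label{mono}
\ee

Let $\psi=\min(\phi,\chi_m)$, where $\chi_m$ is the cutoff of $\T_u$. Then $\psi_u=1$, and $\psi\ge1/2$ within distance $m/2$ of $u$. At each vertex $\Delta_u\psi$ is at most the Laplacian of whichever function attains the minimum there. Since $\sum\Delta_u\psi=0$, equations \eq{cutoff}, \eq{local} and \eq{phi} give $\sum|\Delta_u\psi|=\tO(1/m)$.

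The decreasing quantity is $\Phi$ below, and $\Psi$ is its version adapted to the current leader:
\[
\Phi=\sum_{\T_u}\phi\,h(W),\qquad \Psi=\sum_{\T_u}\big[(\phi-\psi)\,h(W)+\psi\,h(U)\big].
\]
By \eq{local} and \eq{match}, $|\Phi-\Psi|=\tO(m^2n^{0.52})=\tO(n^{1.72})$. The weight $\phi-\psi$ is nonnegative and vanishes at $u$, so the source in the equation for $W$ drops out of $\dot\Psi$.

We use the identity $\nabla h(x)\cdot(y-x)=h(y)-h(x)-\beta(y,x)$. By convexity $\beta\ge0$, and $\beta(y,x)+\beta(x,y)$ is the left side of \eq{mono}. Summation by parts gives
\begin{align}
\dot\Psi\le{}&\sum h(W)\,\Delta_u\phi+\sum[h(U)-h(W)]\,\Delta_u\psi+\mu\sum\psi|Z|\nonumber\\
&+\kappa|Z_u|+\nabla h(U_u)\cdot F_u-\Gamma,
\label{Psi}
\end{align}
where
\[
\Gamma=\sum_{\rm bonds}\min(\psi_v,\psi_w)\,[\nabla h(U_v)-\nabla h(U_w)]\cdot(U_v-U_w)\ge0 .
\]
The first term of \eq{Psi} is at most $8R/\ell\le f/16$, by \eq{phi}. The second is $\tO(n^{0.52}/m)=o(1)$ and the third is $\tO(\mu m^{5/2})=o(1)$. Also $U_u\cdot X_u/|X_u|\ge|U_u|-2|Z_u|$, so
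\[
\nabla h(U_u)\cdot F_u\le-\frac{f|U_u|}{K+|U_u|}+\frac{2f}{K}|Z_u| .
\]

There are three cases.

(i) If $|U_u|\ge K$, the first term on the right is at most $-f/2$.

(ii) If $K+|U|$ more than doubles across some bond within distance $m/2$ of $u$, then \eq{mono} gives $\Gamma\ge K/4\ge f/2$.

(iii) Otherwise $|U_v|\le2^{d(u,v)+1}K$ within that distance. By \eq{apriori}, more distant monomers contribute less than one to $\|X\|$. Hence $\|X\|\le4K+1+\|Z\|$, so either the leader is ready or $\|Z\|\ge K$.

In all three cases,
\be
\dot\Psi\le-\frac f2+\frac f{16}+o(1)+\frac f2\,\one_{\rm ready}+\frac{4f}{K}\|Z\| .
\label{drift}
\ee

Integrate this over the time $\theta$ during which $u$ leads. By \eq{Zavg}, the last term contributes at most
\[
16\sqrt{f/K}\,\theta+\tO(n^{1.6})\le f\theta/8+\tO(n^{1.6}).
\]
The ready periods contribute $O(\ln^2N)$. Returning from $\Psi$ to $\Phi$, we find that $\Phi$ changes by at most $-f\theta/4+n^{1.8}$ during this time.

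Absorptions only remove terms from $\Phi$. It starts below $4R\V$, stays nonnegative, and passes through at most $\ell$ leaders. The time spent on the block is therefore at most
\be
\frac4f\big(4R\V+\ell n^{1.8}\big).
\label{blocktime}
\ee
By \eq{blocks} this is $\tO(n^3)$, so the time limit $n^{3.1}$ is never reached. Summing over blocks with \eq{blocks}, every path is absorbed within the time
\be
\frac{CRAn^2\ell}{f}+O(n^{3.8})\le C'A^3\,\frac{N}{f^2},
\label{upper}
\ee
where $C'$ depends only on the branching law. This is below the other time limit, $N^{1.1}$. Together with \eq{lower}, it proves \eq{main}.

\medskip

It remains to see where the exponent $5/4$ belongs. Here we drop the restriction $t\le N^{1.1}$. Let $\Sigma(t)$ be the sum of all positions, with each absorbed monomer frozen where it was absorbed. Then $|\Sigma(\tau_{\rm br})|\le\rho N$. Given the tree, $\Sigma(0)$ is Gaussian with variance $\sum_{v\ne{\rm root}}|\T_v|^2$, which is at least $N^{5/2}/A^3$ by \eq{event}. So $|\Sigma(0)|\ge2c_-N^{5/4}$ with probability at least $1-\epsilon/2$, after decreasing $c_-$ if necessary.

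Spring forces cancel in $\Sigma$. Its change is therefore $\int\sum_uF_u\,dt$ plus a martingale whose components have quadratic variation at most $2Nt$. Up to time $N^{4/3}$ this martingale is w.h.p.\ $\tO(N^{7/6})$. Hence, with probability at least $1-\epsilon$, either $\tau_{\rm br}>N^{4/3}$ or
\be
\int_0^{\tau_{\rm br}}\sum_u|F_u|\,dt\ge c_-N^{5/4}.
\label{impulse}
\ee
When $\sum_u|F_u|\le f$, either alternative gives the last assertion of the theorem, and the proof is complete.

Thus $N^{5/4}$ bounds the total impulse, and dividing it by $f$ gives a time only if the total force is $f$. Under parallel pulling, \eq{main} and \eq{impulse} show that the time-averaged number of branches being pulled is at least of order $fN^{1/4}$.

\medskip

In summary, an ideal randomly branched polymer pulled by all its entering branches is absorbed in a time of order $\zeta k_BTN/f^2$. This is asymptotically shorter than the estimate of \cite{GNTV} by the factor $faN^{1/4}/k_BT$. The constants in the bounds depend on neither the stiffness of the bonds nor the size of the hole.

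The result has several limits. It concerns typical times, with $N\to\infty$ at fixed force. We have not found the limit law of $f^2\tau_{\rm br}/N$ or bounded its mean from above, and for fixed total force we have proved only a lower bound. Excluded volume, hydrodynamic interactions and finite extensibility are absent from the model. The law for linear chains is not affected by anything shown here.

We have run no simulations. The small parameter of the problem, $k_BT/faN^{1/4}$, decreases very slowly with $N$, and the slope $5/4$ reported in \cite{GNTV} lies between the Rouse value $3/2$ and the asymptotic value $1$. A slow crossover may therefore explain those data, although we have not checked this. Varying the force at large $N$ would give a more direct test, since the two laws predict $f^{-1}$ and $f^{-2}$.

\end{document}
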